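\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\BC}{\textsc{Biclique Cover}}
\newcommand{\MC}{\textsc{Mixed Cover}}
\newcommand{\RC}{\textsc{Rainbow 2-Coloring}}
\newcommand{\Dis}{\textsc{Discord}}
\newcommand{\Wit}{\textsc{Witness}}

\title{Separating Polynomial Compression from Turing Kernelization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial compression shrinks an instance of a parameterized problem to a string whose length is polynomial in the parameter. Unlike a kernel, it may translate the instance into a question of any difficulty. It is a textbook open problem whether this freedom helps: does some natural problem have a polynomial compression but no polynomial kernel?

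We show that the answer is yes, assuming $\EXP\neq\NEXP$. The NP-complete problem \BC, parameterized by solution size plus neighborhood diversity, has a compression of quadratic size. It has no polynomial kernel, and not even a polynomial Turing kernel. The same separation holds for the solution size alone on graphs obtained by substituting cliques into a graph that excludes a fixed topological minor. It also holds for a covering problem parameterized by neighborhood diversity alone, and for a parameterization of rainbow connection. These problems are moreover complete: every problem in $\NP$ with a polynomial compression reduces to each of them, with a new parameter polynomial in the old one and in the logarithm of the input length.
\end{abstract}

\section{Introduction}

Consider a polynomial-time solver that has to decide an instance of a problem in $\NP$. It may consult an adviser as often as it likes, provided that each question is short. Two advisers are available. The first only answers instances of satisfiability. The second answers every yes/no question, however hard. Is the second one more useful? It is tempting to think not, because the solver's own problem lies in $\NP$. But a question can be short and still have only long certificates. If the solver could capture its input in such a question, the second adviser would settle the matter at once, while the first might be of no use.

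In parameterized complexity, short means polynomial in a parameter of the instance. For an NP-complete problem, translating the input into one question to the first adviser amounts to a \emph{polynomial kernel}. Asking that adviser many adaptive questions amounts to a \emph{polynomial Turing kernel}. Translating the input into one question to the second adviser is a \emph{polynomial compression}. Section~\ref{sec:turing} has the formal definitions.

The two advisers are often treated as interchangeable. Jansen, Pilipczuk, and Wrochna~\cite{JPW}, extending~\cite{Jansen}, give polynomial Turing kernels for \textsc{$k$-Path} on graphs that exclude a topological minor. They motivate the model with an oracle of unlimited knowledge, and carry out the construction with an oracle in $\NP$. On the negative side, the composition framework~\cite{BDFH,FS,Drucker} rules out compressions together with kernels, so it cannot tell the two apart. The same applies to the hardness theory for Turing kernels of Hermelin et al.~\cite{HKSWW}, whose complete problems have no polynomial compression unless $\NP\subseteq\mathsf{coNP/poly}$.

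Finding an example that separates compression from kernelization is one of the open problems in the monograph of Fomin, Lokshtanov, Saurabh, and Zehavi~\cite{FLSZ}; see also Lafond and Luo~\cite{LL}. Artificial examples are easy to come by. One can pad an $\NEXP$-complete language with exponentially many zeros and take the length of the unpadded part as the parameter. Other kernel notions have been separated by diagonalization~\cite{WBT}. The real question concerns problems that are studied for their own sake, in their usual encoding. Here the candidate has been the problem of finding a cycle through $k$ given vertices, for which Wahlstr\"om~\cite{Wahlstrom} found a randomized algebraic compression. Gahlawat, Rathod, and Zehavi~\cite{GRZ} describe it as the only natural problem with a known polynomial compression and no known polynomial kernel. No superpolynomial kernel lower bound has been proved for it.

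\subparagraph{Our results}

We obtain the separation for three graph problems, under four parameterizations. \BC{} asks whether the edges of a graph $G$ can be covered by at most $k$ complete bipartite subgraphs~\cite{FMPS}. \MC{} is the variant in which cliques may be used as well; such covers appear in~\cite{AAAS}. \RC{} asks whether the edges of $G$ can be colored with two colors so that every two vertices are joined by a path on which no color repeats~\cite{CJMZ,CFMY}. The \emph{neighborhood diversity} $\nd(G)$ is the number of twin classes of $G$~\cite{Lampis12}. A \emph{clique blow-up} of a graph is obtained by substituting cliques for its vertices.

\begin{theorem}\label{thm:main}
Each of the following problems is NP-complete, is fixed-parameter tractable, and has a polynomial compression. Unless $\EXP=\NEXP$, none of them has a polynomial kernel or a polynomial Turing kernel.
\begin{enumerate}[(a)]
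\item \BC, parameterized by $k+\nd(G)$.
\item \BC{} on clique blow-ups of $K_{59}$-topological-minor-free graphs, parameterized by $k$.
\item \MC, parameterized by $\nd(G)$.
\item \RC{} with a given vertex cover $M$, parameterized by $|M|+\nd(G)$.
\end{enumerate}
More precisely, for each of these problems the following statements are equivalent, where $p$ is the parameter and $n$ the input length:
\begin{enumerate}[(i)]
\item $\EXP=\NEXP$;
\item the problem has a polynomial Turing compression into a language in $\EXP$;
\item the problem can be solved in time $2^{p^{\Oh(1)}}n^{\Oh(1)}$.
\end{enumerate}
\end{theorem}

Thus one question to an unrestricted oracle can be worth more than polynomially many adaptive questions to an oracle in $\NP$, or even in $\mathsf{PSPACE}$. Our second theorem shows that these problems are the hardest of their kind.

\begin{theorem}\label{thm:complete}
Let $\Pi$ be a parameterized problem in $\NP$ that has a polynomial compression. Then $\Pi$ has a polynomial-time many-one reduction to each of the problems (a)--(d) that maps instances of length $n$ and parameter $p$ to instances with parameter $(p+\log n)^{\Oh(1)}$.

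Consequently, the problems (a)--(d) are complete, under polynomial parameter transformations, for the class of exponentially bounded problems in $\NP$ that have a polynomial compression.
\end{theorem}

Here \emph{exponentially bounded} means that instances can be shrunk to length $2^{p^{\Oh(1)}}$; see Definition~\ref{def:bounded}. The two theorems determine how strong an adviser has to be for this class. A language in $\NEXP$ always suffices as the target of a compression. Unless $\EXP=\NEXP$, no language in $\EXP$ suffices for the complete problems.

Our lower bounds are lower bounds on running time. They therefore say nothing about problems with single-exponential algorithms, such as \textsc{$k$-Path}, the cycle problem above, or the problems in the hierarchy of~\cite{HKSWW}.

\subparagraph{Techniques}

The compressions are elementary. A graph is determined by the adjacencies between its twin classes and by their sizes. In our problems the sizes can be capped at a value exponential in the parameter, and can then be written in binary.

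For the lower bounds, we use that twins look the same in the input but may have to look different in a solution. A cover by $k$ bicliques labels each vertex with a partial assignment to $k$ Boolean variables, recording its side in each biclique. Adjacent twins need conflicting labels. We attach a small gadget that restricts the labels of a twin class to the satisfying assignments of a given formula. A class of size $n$ then has to produce $n$ different satisfying assignments.

One class of this kind only counts solutions. The key step is to use three classes whose variable sets overlap in a triangle. The first selects vertices of an exponentially large graph that is described by a circuit. The other two divide the arcs of that graph between them, and certify for each arc that its tail, or its head, was not selected. In this way an independent set in the large graph is encoded using only the small gadget and three numbers.

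Several ingredients are known. The $\NEXP$-hardness of graph problems given by circuits is due to Papadimitriou and Yannakakis~\cite{PY}. Lampis~\cite{Lampis14} used the assumption $\EXP\neq\NEXP$ to prove parameterized lower bounds for model checking on very simple graphs. Doubly exponential lower bounds for edge covering problems were proved by Cygan, Pilipczuk, and Pilipczuk~\cite{CPP}, and by Chandran, Issac, and Karrenbauer~\cite{CIK}. Their hard instances encode arbitrary formulas of size exponential in $k$, and so do not have short descriptions. Our task is to obtain hard instances that do.

\subparagraph{Organization}

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:turing} introduces an auxiliary problem and reduces both theorems to two tasks: compressing the problems (a)--(d), and transforming the auxiliary problem into them. The compressions are given in Section~\ref{sec:compress}. The transformations are given in Section~\ref{sec:cover} for the covering problems and in Section~\ref{sec:rainbow} for rainbow coloring.

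\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Graphs are finite and undirected, without loops or parallel edges. A \emph{biclique} of $G$ is a complete bipartite subgraph, not necessarily induced. Vertices $u$ and $v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. This is an equivalence relation, and its classes can be computed in polynomial time. Each twin class is a clique or an independent set. Between two classes, either all edges are present or none is.

A \emph{clique blow-up} of a graph replaces every vertex by a nonempty clique, and every edge by all edges between the two corresponding cliques. For fixed $H$, clique blow-ups of $H$-topological-minor-free graphs can be recognized in polynomial time: keep one vertex for each distinct closed neighborhood, and test for $H$ using~\cite{RS}. In problem (b), a graph outside the class counts as a no-instance.

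A coloring of the edges of $G$ with $0$ and $1$ solves \RC{} exactly when every two nonadjacent vertices $u,v$ have a common neighbor $x$ such that $ux$ and $vx$ have different colors. We then say that $x$ \emph{serves} the pair $u,v$.

An \emph{assignment} is a partial function from a set of variables to $\{0,1\}$. Two assignments \emph{conflict} at a variable if one gives it the value $0$ and the other the value $1$. The literals of a clause are on distinct variables. The \emph{falsifying assignment} of a clause $D$ is defined on exactly the variables of $D$, and makes all its literals false. An assignment satisfies $D$ if and only if it conflicts with the falsifying assignment of $D$.

\section{Turing kernels}\label{sec:turing}

This section sets up the framework that is shared by all four problems.

\subsection{Definitions and the auxiliary problem}

The parameter $p$ of an instance is written in unary and counts towards its length $n$. A \emph{polynomial compression} of a problem $\Pi$ into a language $L$ is a polynomial-time computable map $f$ such that $|f(x)|\le p^{\Oh(1)}$, and $x\in\Pi$ if and only if $f(x)\in L$. A \emph{polynomial Turing compression} of $\Pi$ into $L$ is a polynomial-time algorithm that decides $\Pi$ using oracle queries to $L$ of length $p^{\Oh(1)}$. For $L=\Pi$ these are a \emph{polynomial kernel} and a \emph{polynomial Turing kernel}. A \emph{polynomial parameter transformation} is a polynomial-time many-one reduction whose output has parameter $p^{\Oh(1)}$.

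\begin{definition}\label{def:bounded}
A problem is \emph{exponentially bounded} if it has a polynomial parameter transformation to itself whose output has length at most $2^{p^{\Oh(1)}}$.
\end{definition}

Every problem solvable in time $2^{p^{\Oh(1)}}n^{\Oh(1)}$ is exponentially bounded, because longer instances can be solved in polynomial time. Our reductions pass through the following problem.

\begin{definition}
An instance of \Dis{} consists of the following, for each $i\in\{0,1,2\}$:
\begin{itemize}
\item a nonempty set $F_i$ of variables, where the three sets may overlap;
\item a CNF formula $\varphi_i$ over $F_i$ with one to three literals per clause;
\item an integer $n_i\ge0$, written in unary.
\end{itemize}
Every variable occurs in at most $16$ clauses in total. A \emph{solution} consists, for each $i$, of $n_i$ assignments with domain $F_i$ that satisfy $\varphi_i$, such that every two of the $n_0+n_1+n_2$ assignments conflict. The question is whether a solution exists. The parameter is the size of $F:=F_0\cup F_1\cup F_2$.
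\end{definition}

We regard clauses of different formulas as different objects. There are at most $16|F|$ clauses.

\subsection{Short inputs with long witnesses}

Let $R$ be a polynomial-time decidable relation on binary strings. The problem $\Wit_R$ takes a string $y$ and an integer $w$ in unary, and asks whether $R(y,z)$ holds for some $z\in\{0,1\}^w$. Its parameter is $|y|+\lceil\log_2(w+2)\rceil$. The witness may thus be exponentially longer than the parameter.

\begin{lemma}\label{lem:discord}
For every such $R$, there is a polynomial parameter transformation from $\Wit_R$ to \Dis.
\end{lemma}

\begin{proof}
Let $(y,w)$ be an instance with parameter $p$. We first turn it into an instance of independent set with a short description. This is the usual tableau construction, as in~\cite{PY}.

\emph{The graph.} Fix a deterministic one-tape machine that decides $R$ on input $y\#z$. Choose $t$, polynomial in $|y|+w$, such that for $|z|=w$ the machine halts within $t$ steps, and its input and head stay within the cells $1,\dots,t$. Write a configuration as a string over a fixed alphabet $\Gamma$, attaching the state to the scanned symbol. Let a halting configuration repeat forever. We may assume that the machine accepts exactly when it halts with a particular symbol $\top\in\Gamma$ in cell $1$.

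Arrange the configurations in a table with rows $0,\dots,t$ and columns $0,\dots,t+1$. There is a fixed function $\delta\colon\Gamma^3\to\Gamma$ that, for $1\le j\le t$, determines the entry $(i+1,j)$ from the entries $(i,j-1)$, $(i,j)$, and $(i,j+1)$. Some entries may hold only certain \emph{permitted} symbols. Columns $0$ and $t+1$ are blank. Row $0$ is the initial configuration, where both $0$ and $1$ are permitted in the $w$ positions of $z$. The entry $(t,1)$ is $\top$.

Define a graph $J$ as follows. A tuple $(i,j,a,b,c)$ with $0\le i<t$, $1\le j\le t$, and $a,b,c\in\Gamma$ \emph{asserts} that the entries $(i,j-1)$, $(i,j)$, $(i,j+1)$, and $(i+1,j)$ hold $a$, $b$, $c$, and $\delta(a,b,c)$, respectively. It is a vertex of $J$ if all four symbols are permitted. Two vertices are adjacent if they assert different symbols for some entry.

The vertices with the same pair $(i,j)$ form a clique. Hence an independent set of size $t^2$ contains one vertex for every pair $(i,j)$. Its assertions are consistent, and by induction on the rows they describe an accepting computation on $y\#z$ for some $z\in\{0,1\}^w$. Conversely, an accepting computation yields an independent set of size $t^2$.

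The graph $J$ can be built in time polynomial in $|y|+w$. In particular, we can compute its number $m$ of edges. Its vertices have names of $\ell=\Oh(\log t)=\Oh(p)$ bits. Given $y$, and $w$ and $t$ in binary, one can test in time $p^{\Oh(1)}$ whether a string names a vertex, and whether two vertices are adjacent.

\emph{The formulas.} Take four disjoint blocks $X,Y,U,U'$ of $\ell$ variables each. In polynomial time we construct three circuits of size $p^{\Oh(1)}$:
\begin{itemize}
\item $C_0(X,Y)$ accepts if $X$ names a vertex and $Y=X$;
\item $C_1(U,U',X)$ accepts if $U$ and $U'$ name adjacent vertices and $X=U$;
\item $C_2(U,U',Y)$ accepts if $U$ and $U'$ name adjacent vertices and $Y=U'$.
\end{itemize}
By inserting copy gates, we ensure that in each circuit every gate has at most two inputs, and every input or gate feeds at most two gates.

Let $F_i$ consist of the inputs of $C_i$ and a new variable for every gate of $C_i$. For each gate and each assignment to its inputs, $\varphi_i$ has a clause that forces the correct value of the gate. It also has a unit clause that forces the output to be true. A gate variable occurs in at most $4+2\cdot4$ clauses. An input variable belongs to two circuits and occurs in at most $2\cdot 2\cdot4=16$ clauses. Finally, put $n_0=t^2$ and $n_1=n_2=m$.

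\emph{Correctness.} The values of the gates are determined by the inputs. So the satisfying assignments of $\varphi_0$ correspond bijectively to the vertices of $J$. Those of $\varphi_1$, and those of $\varphi_2$, correspond bijectively to the $2m$ \emph{arcs} of $J$, that is, to the ordered pairs $(u,u')$ of adjacent vertices. Two assignments for the same formula conflict exactly when they are different. Moreover,
\[
F_0\cap F_1=X,\qquad F_0\cap F_2=Y,\qquad F_1\cap F_2=U\cup U'.
\]
A solution is therefore the same as a set $S$ of $t^2$ vertices together with two sets $A_1,A_2$ of $m$ arcs each, such that
\begin{enumerate}[(1)]
\item no arc of $A_1$ has its tail in $S$,
\item no arc of $A_2$ has its head in $S$, and
\item $A_1$ and $A_2$ are disjoint.
\end{enumerate}
Given such sets, (3) implies that $A_1\cup A_2$ contains all $2m$ arcs. By (1) and (2), every arc has an end outside $S$, so $S$ is independent. Conversely, let $S$ be an independent set of size $t^2$. Write each edge as $uu'$ with $u\notin S$, and put $(u,u')$ into $A_1$ and $(u',u)$ into $A_2$. Then $|A_1|=|A_2|=m$, and (1)--(3) hold.
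\end{proof}

\subsection{A generic separation}

The next lemma lists what has to be checked for a concrete problem.

\begin{lemma}\label{lem:generic}
Let $\Pi^*$ be an exponentially bounded problem in $\NP$. Suppose that $\Pi^*$ has a polynomial compression into a language in $\NEXP$, and that \Dis{} has a polynomial parameter transformation to $\Pi^*$. Then all conclusions of Theorems~\ref{thm:main} and~\ref{thm:complete} hold for $\Pi^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:discord}, every problem $\Wit_R$ has a polynomial parameter transformation to $\Pi^*$. Every language in $\NP$ reduces to some $\Wit_R$ with $w$ polynomial in $|y|$, so $\Pi^*$ is NP-complete. It is fixed-parameter tractable, since we can shrink an instance to length $2^{p^{\Oh(1)}}$ and then use brute force.

We turn to the statements (i)--(iii) of Theorem~\ref{thm:main}. If (i) holds, then the target of the given compression lies in $\EXP$, which gives (ii). If (ii) holds, then each of the polynomially many queries can be answered in time $2^{p^{\Oh(1)}}$, which gives (iii).

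Assume (iii), and let $L\in\NEXP$. There are a polynomial-time decidable relation $R$ and a constant $c$ such that $y\in L$ if and only if $R(y,z)$ holds for some $z$ of length $w=2^{(|y|+2)^c}$. The instance $(y,w)$ of $\Wit_R$ has length $2^{|y|^{\Oh(1)}}$ and parameter $|y|^{\Oh(1)}$. So does its image in $\Pi^*$, which can be computed in time $2^{|y|^{\Oh(1)}}$. By (iii), the image can be decided in time $2^{|y|^{\Oh(1)}}$. Hence $L\in\EXP$, which proves (i).

Since $\Pi^*\in\NP\subseteq\EXP$, a polynomial kernel or a polynomial Turing kernel for $\Pi^*$ would imply (ii), and thus $\EXP=\NEXP$.

For Theorem~\ref{thm:complete}, let $f$ be a polynomial compression of a problem $\Pi\in\NP$ into an arbitrary language $L$. Let $R(y,z)$ hold if $z$ encodes an instance $x'$, a valid certificate for $x'\in\Pi$, and some padding, and moreover $f(x')=y$. This relation is decidable in polynomial time. Given an instance $x$ of length $n$, put $y=f(x)$. Choose $w=n^{\Oh(1)}$ large enough to encode $x$ together with a certificate.

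If $x\in\Pi$, then $(y,w)$ is a yes-instance of $\Wit_R$, by taking $x'=x$. Conversely, if $(y,w)$ is a yes-instance, then $y=f(x')$ for some $x'\in\Pi$. Thus $y\in L$, and therefore $x\in\Pi$. The parameter of $(y,w)$ is $p^{\Oh(1)}+\Oh(\log n)$, and composing with the transformation to $\Pi^*$ gives the required reduction.

If $\Pi$ is exponentially bounded, we first shrink $x$ so that $\log n\le p^{\Oh(1)}$. The reduction then becomes a polynomial parameter transformation. As $\Pi^*$ itself belongs to the class in Theorem~\ref{thm:complete}, it is complete for that class.
\end{proof}

The problems (a)--(d) clearly lie in $\NP$. The remaining hypotheses are verified in the next three sections.

\section{Compressing twin classes}\label{sec:compress}

This section proves the positive part of Theorem~\ref{thm:main}, in the following form.

\begin{theorem}\label{thm:compress}
Each of the problems (a)--(d) is exponentially bounded and has a polynomial compression into a language in $\NEXP$. For (a), (c), and (d), the compression has $\Oh(p^2)$ bits.
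\end{theorem}

The \emph{description} of a graph lists the size of each twin class in binary, says which classes are cliques, and says which pairs of classes are adjacent. It determines the graph up to isomorphism. If there are $d$ classes, each of size at most $2^b$ with $b\ge1$, then the description has $\Oh(d^2+db)$ bits.

We compress to the language of descriptions of yes-instances, where $k$ is appended for the covering problems. This language lies in $\NEXP$, since one can expand a description and guess a solution. It remains to bound $d$ and $b$ by a polynomial in the parameter. The first lemma rests on the same pigeonhole argument as the kernel in~\cite{FMPS}.

\begin{lemma}\label{lem:cap}
Let $(G,k)$ be an instance of \BC{} or \MC. If a vertex $v$ lies in a twin class with more than $3^k+1$ vertices, then $(G-v,k)$ is an equivalent instance.
\end{lemma}

\begin{proof}
A cover of $G$ restricts to a cover of $G-v$. Conversely, take a cover of $G-v$ with at most $k$ members. A vertex has one of at most three roles in each member: it is absent from a biclique or lies on one of its two sides, and it is absent from a clique or lies in it. More than $3^k$ twins of $v$ remain, so two of them, $u$ and $u'$, have the same role in every member. Give $v$ these roles too.

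For $x\notin\{u,v\}$, the pair $vx$ is now an edge of some member exactly when $ux$ is, and $vx\in E(G)$ exactly when $ux\in E(G)$. The pair $vu$ is an edge of some member exactly when $u'u$ is, and $vu\in E(G)$ exactly when $u'u\in E(G)$. So the members are subgraphs of $G$ and cover all its edges.
\end{proof}

For problem (b), the number of classes is bounded by a standard counting argument, which we give in Appendix~\ref{app:classes}.

\begin{lemma}\label{lem:classes}
For every graph $H$ there is a polynomial $g_H$ with the following property. If $G$ is a clique blow-up of an $H$-topological-minor-free graph, and its edges can be covered by $k$ bicliques, then $\nd(G)\le g_H(k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Put $d=\nd(G)$. Whenever we determine the answer, we output a fixed instance with that answer. For the covering problems we may assume $k<|E(G)|$.

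(a) Apply Lemma~\ref{lem:cap} exhaustively. The result has at most $d$ classes, each with at most $3^k+1$ vertices. Its description has $\Oh(d^2+dk)$ bits.

(b) Reject if $G$ is not in the graph class, or if $d>g_{K_{59}}(k)$. Otherwise proceed as in (a). The result is an induced subgraph of $G$, so it remains in the class.

(c) For each twin class, take the biclique between the class and its neighbors outside the class. Also take the class itself if it is a clique. These at most $2d$ subgraphs cover all edges, so we accept if $k\ge2d$. Otherwise proceed as in (a).

(d) Suppose that a class has more than $2^{|M|}$ vertices. A clique has at most $|M|+1\le2^{|M|}$ vertices, so the class is independent. It has a vertex outside $M$, so its common neighborhood has at most $|M|$ vertices. In every coloring, two vertices of the class then have the same colors on their edges to each of these neighbors. No vertex serves this pair, and we reject. Otherwise the description has $\Oh(d^2+d|M|)$ bits.

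In each case the remaining graph has $2^{p^{\Oh(1)}}$ vertices and the parameter has not increased. So the problems are exponentially bounded.
\end{proof}

\section{Covering with bicliques}\label{sec:cover}

A single construction gives the transformations to the problems (a), (b), and (c).

\begin{theorem}\label{thm:cover}
Given an instance of \Dis{} with variable set $F$, one can construct in polynomial time a graph $G$ with the following properties, where $k=|F|+3$.
\begin{enumerate}[(1)]
\item We have $\nd(G)=\Oh(|F|)$, and $G$ is a clique blow-up of a $K_{59}$-topological-minor-free graph.
\item If the instance has a solution, then the edges of $G$ can be covered by $k$ bicliques.
\item If the edges of $G$ can be covered by at most $k$ cliques and bicliques, then the instance has a solution.
\end{enumerate}
\end{theorem}

\paragraph{Construction.}
Introduce three new variables $s_0,s_1,s_2$, called \emph{selectors}, and put $\Omega=F\cup\{s_0,s_1,s_2\}$. Thus $|\Omega|=k$. We first create \emph{fixed} vertices. Each fixed vertex $v$ comes with an assignment $\lambda(v)$ to some variables of $\Omega$.
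\begin{itemize}
\item For each $x\in\Omega$ there are three \emph{anchors} $u_x$, $u'_x$, and $v_x$. The assignments of $u_x$ and $u'_x$ set $x$ to $0$, and that of $v_x$ sets $x$ to $1$. If $x\in F$, then all three also set $s_i$ to $0$ for every $i$ with $x\in F_i$.
\item For each clause $D$ of $\varphi_i$ there is a \emph{clause vertex} $a_D$. Its assignment is the falsifying assignment of $D$, extended by setting $s_j$ to $0$ for both $j\neq i$.
\end{itemize}
Two fixed vertices are adjacent if their assignments conflict. Note that $v_{s_i}$ is the only fixed vertex that sets $s_i$ to $1$.

Next, add a clique $Q$ that is the disjoint union of sets $Q_0,Q_1,Q_2$ with $|Q_i|=n_i$. Among the fixed vertices, each vertex of $Q_i$ is adjacent to exactly the following:
\begin{itemize}
\item all clause vertices, of all three formulas;
\item the three anchors of each $x\in F_i$;
\item the anchors $u_{s_i}$ and $u'_{s_i}$.
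\end{itemize}
This completes the graph $G$. We prove the three properties in turn.

\begin{lemma}\label{lem:shape}
Property (1) holds.
\end{lemma}

\begin{proof}
There are at most $3k+16|F|$ fixed vertices, and each $Q_i$ consists of twins. Hence $\nd(G)=\Oh(|F|)$.

Shrink each nonempty $Q_i$ to a single vertex, and call the result $G^\circ$. Then $G$ is a clique blow-up of $G^\circ$. Let $Z$ consist of the shrunken vertices and $v_{s_0},v_{s_1},v_{s_2}$, so $|Z|\le6$. In $G^\circ-Z$, every edge comes from a conflict at a variable of $F$. Such a variable is set by three anchors and by at most $16$ clause vertices. At this variable, any one of these vertices conflicts with at most $18$ others, and a clause vertex conflicts with at most $2+15=17$ others. An anchor sets at most one variable of $F$, and a clause vertex sets at most three. So $G^\circ-Z$ has maximum degree at most $51$.

It follows that at most six vertices of $G^\circ$ have degree above $57$. A subdivision of $K_{59}$ has $59$ vertices of degree $58$, so $G^\circ$ contains none.
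\end{proof}

\begin{lemma}\label{lem:forward}
Property (2) holds.
\end{lemma}

\begin{proof}
Distribute the $n_i$ assignments for $\varphi_i$ in a solution over the vertices of $Q_i$. For $q\in Q_i$, let $\lambda(q)$ be its assignment, extended by setting $s_i$ to $1$. We claim that two vertices of $G$ are adjacent if and only if their assignments conflict. For two fixed vertices this is the definition. Two vertices of $Q$ are adjacent, and they conflict because we started from a solution. It remains to compare $q\in Q_i$ with the fixed vertices.
\begin{itemize}
\item A clause vertex of $\varphi_i$ conflicts with $q$, since $\lambda(q)$ satisfies the clause. A clause vertex of another formula conflicts with $q$ at $s_i$.
\item The anchors of $x\in F_i$ conflict with $q$ at $s_i$. So do $u_{s_i}$ and $u'_{s_i}$, while $v_{s_i}$ does not conflict with $q$.
\item The remaining anchors set no variable of $F_i\cup\{s_i\}$, so they do not conflict with $q$.
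\end{itemize}
This proves the claim. For each $x\in\Omega$, take as the two sides of a biclique the vertices that set $x$ to $0$ and those that set $x$ to $1$. By the claim, these are $k$ bicliques of $G$, and they cover all edges.
\end{proof}

For the converse, we first show that the anchors determine the shape of every cover. Call $u_xv_x$ and $u'_xv_x$ the \emph{anchor edges} of $x$.

\begin{lemma}\label{lem:rigid}
A cover of $G$ by at most $k$ cliques and bicliques consists of exactly one biclique $B_x$ for each $x\in\Omega$, and $B_x$ contains both anchor edges of $x$.
\end{lemma}

\begin{proof}
Suppose that one member contains an anchor edge of $x$ and an anchor edge of $x'\neq x$. If a clique or biclique contains two disjoint edges, then each end of either edge is adjacent to an end of the other.

If one of the two variables, say $x$, is a selector, then $u_x$ and $u'_x$ conflict with no anchor of $x'$. If both lie in $F$, then the anchors of $x$ and of $x'$ can share only selectors, which they all set to $0$. So there is no edge between these anchors. In both cases we have a contradiction.

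There are $k$ variables and at most $k$ members. Hence, for each $x$, exactly one member $B_x$ contains anchor edges of $x$, and there are no other members. The member $B_x$ must contain both anchor edges of $x$. Since $u_x$ and $u'_x$ are not adjacent, it is a biclique.
\end{proof}

\begin{lemma}\label{lem:backward}
Property (3) holds.
\end{lemma}

\begin{proof}
Take the bicliques $B_x$ of Lemma~\ref{lem:rigid}. Call the side of $B_x$ that contains $u_x$ side $0$, and the side that contains $v_x$ side $1$. For each vertex $v$, let $\mu(v)$ be the assignment that sets $x$ to $b$ if $v$ lies on side $b$ of $B_x$. Every edge is covered, so adjacent vertices have conflicting assignments $\mu$. Moreover,
\begin{equation}\label{eq:anchor}
\mu(v)(x)=0\ \Rightarrow\ vv_x\in E(G),\qquad
\mu(v)(x)=1\ \Rightarrow\ vu_x\in E(G).
\end{equation}

For $q\in Q_i$, it follows from~\eqref{eq:anchor} that $\mu(q)$ sets only variables of $F_i\cup\{s_i\}$, and does not set $s_i$ to $0$.

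Now consider a clause vertex $a_D$. It sets no selector to $1$ under $\lambda$. So $\lambda(a_D)$ can conflict with the assignment of an anchor of $x$ only at $x$ itself. By~\eqref{eq:anchor}, it follows that $\mu(a_D)(x)=b$ implies $\lambda(a_D)(x)=b$. That is, $\mu(a_D)$ is a restriction of $\lambda(a_D)$.

For $q\in Q_i$, restrict $\mu(q)$ to $F_i$, and extend it arbitrarily to an assignment $\alpha_q$ with domain $F_i$. We show that these assignments form a solution.

Let $D$ be a clause of $\varphi_i$. As $q$ and $a_D$ are adjacent, $\mu(q)$ conflicts with $\mu(a_D)$, and hence with $\lambda(a_D)$. The latter does not set $s_i$, so the conflict occurs at a variable of $D$. Thus $\alpha_q$ satisfies $D$.

Finally, let $q$ and $q'$ be distinct vertices of $Q$. They are adjacent, so $\mu(q)$ and $\mu(q')$ conflict. Neither sets a selector to $0$, so the conflict occurs at a variable of $F$. Hence $\alpha_q$ and $\alpha_{q'}$ conflict.
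\end{proof}

This proves Theorem~\ref{thm:cover}. By (2) and (3), the pair $(G,k)$ is equivalent to the given instance both for \BC{} and for \MC. By (1), we have a polynomial parameter transformation to each of (a), (b), and (c).

\section{Coloring with rainbow paths}\label{sec:rainbow}

It remains to treat problem (d). Here the three large twin classes are independent sets, and an assignment is read from the colors of the edges at a vertex.

\begin{theorem}\label{thm:rainbow}
Given an instance of \Dis{} with variable set $F$, one can construct in polynomial time an equivalent instance $G$ of \RC, together with a vertex cover $M$, such that $|M|+\nd(G)=\Oh(|F|^2)$.
\end{theorem}

\paragraph{Construction.}
The graph $G$ is the union of a clique $M$, an independent set, and edges between the two. The independent set consists of:
\begin{itemize}
\item disjoint sets $Q_0,Q_1,Q_2$ with $|Q_i|=n_i$;
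\item \emph{testers}: two vertices $r_x^0,r_x^1$ for each $x\in F$, and a vertex $a_D$ for each clause $D$;
\item a \emph{guard} $g_f$ for each tester $f$.
\end{itemize}
The pairs $\{r_x^0,r_x^1\}$ are called \emph{tight}. So are the pairs $\{a_D,r_x^b\}$ for which setting $x$ to $b$ makes a literal of $D$ true. We list the vertices of $M$ together with all their neighbors outside $M$.
\begin{itemize}
\item Each variable $x\in F$ is a vertex of $M$. It is adjacent to $r_x^0$ and $r_x^1$, to $a_D$ whenever $x$ occurs in $D$, and to all of $Q_i$ whenever $x\in F_i$.
\item For each tester $f$ and each $i\in\{0,1,2\}$, there is a vertex $h_{f,i}$ adjacent to $g_f$ and to all of $Q_i$. It is also adjacent to $f$, unless $f=a_D$ for a clause $D$ of $\varphi_i$.
\item For each pair of distinct testers or guards that is not tight, there is a \emph{pair vertex} adjacent to these two. This way of exempting pairs follows~\cite{CFMY}.
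\item Each tester and each guard has a \emph{private vertex} adjacent to it.
\end{itemize}
There are $\Oh(|F|^2)$ vertices outside $Q:=Q_0\cup Q_1\cup Q_2$, and each $Q_i$ consists of twins. This gives the bound on the parameter. The next two lemmas prove equivalence.

\begin{lemma}
If the instance of \Dis{} has a solution, then $G$ has a rainbow $2$-coloring.
\end{lemma}

\begin{proof}
Distribute the assignments for $\varphi_i$ over $Q_i$, and write $\alpha_q$ for the assignment of $q$. Color the edges as follows.
\begin{itemize}
\item Edges inside $M$ get color $0$.
\item For $x\in F$, the edge $xr_x^b$ gets color $b$, and the edge $xq$ gets color $\alpha_q(x)$. The edge $xa_D$ gets the value of $x$ in the falsifying assignment of $D$.
\item Edges from $h_{f,i}$ to $Q_i$ get color $1$. Edges from $h_{f,i}$ to $g_f$ and to $f$ get color $0$.
\item The two edges that leave $M$ at a pair vertex get different colors. The edge that leaves $M$ at a private vertex gets color $1$.
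\end{itemize}
Two vertices of $Q$ are served by a variable at which their assignments conflict. A vertex $q\in Q_i$ and a guard $g_f$ are served by $h_{f,i}$. The same vertex serves $q$ and $f$, unless $f=a_D$ for a clause $D$ of $\varphi_i$. In that case they are served by a variable through which $\alpha_q$ satisfies $D$. A tight pair is served by its variable, and every other pair of testers or guards by its pair vertex.

Finally, let $v\notin M$ and $x\in M$ be nonadjacent. The vertex $v$ has an edge of color $1$ to some $x'\in M$, and $x'x$ has color $0$. So $x'$ serves this pair.
\end{proof}

\begin{lemma}
If $G$ has a rainbow $2$-coloring, then the instance of \Dis{} has a solution.
\end{lemma}

\begin{proof}
The only common neighbor of $r_x^0$ and $r_x^1$ is $x$, so the edges $xr_x^0$ and $xr_x^1$ have different colors. Say that an edge from $x$ to a vertex outside $M$ has \emph{value} $b$ if it has the same color as $xr_x^b$.

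Suppose that setting $x$ to $b$ makes a literal of $D$ true. Then $x$ is the only common neighbor of $a_D$ and $r_x^b$, so the edge $xa_D$ has value $1-b$. The values of the edges from $a_D$ to $F$ therefore spell out the falsifying assignment of $D$.

For $q\in Q_i$ and $x\in F_i$, let $\alpha_q(x)$ be the value of $xq$. If $D$ is a clause of $\varphi_i$, then the common neighbors of $q$ and $a_D$ are exactly the variables of $D$. One of them serves this pair, so $\alpha_q$ satisfies $D$.

The only common neighbor of $q\in Q_i$ and $g_f$ is $h_{f,i}$. Hence every edge from $h_{f,i}$ to $Q_i$ has the color opposite to that of $h_{f,i}g_f$. In particular, $h_{f,i}$ serves no pair within $Q$. Every other common neighbor of two vertices $q,q'\in Q$ is a variable. So some variable serves them, and $\alpha_q$ and $\alpha_{q'}$ conflict at that variable.
\end{proof}

\paragraph{Wrap up.}
Theorems~\ref{thm:compress}, \ref{thm:cover}, and~\ref{thm:rainbow} show that each of the problems (a)--(d) satisfies the hypotheses of Lemma~\ref{lem:generic}. Theorems~\ref{thm:main} and~\ref{thm:complete} follow.

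\section{Conclusions}

Assuming $\EXP\neq\NEXP$, the choice of oracle in kernelization matters even for classical NP-complete graph problems. An instance can have a short description although no sequence of short questions in $\NP$ lets a polynomial-time algorithm decide it. In all our hard instances, everything outside three twin classes has size polynomial in the parameter.

The transformations from \Dis{} are short, and the same approach may apply to other problems in which twins must receive different labels. Cubicity and oriented diameter are natural candidates.

Several questions remain. Is there a natural problem with a single-exponential algorithm that has a polynomial compression but no polynomial kernel? A lower bound on running time cannot establish this. Does part (b) of Theorem~\ref{thm:main} remain true when a minor is excluded instead of a topological minor? Finally, Theorem~\ref{thm:complete} concerns compressions that ask one question. Is there also a natural complete problem for the problems in $\NP$ that have a polynomial Turing compression into an arbitrary language?

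\begin{thebibliography}{99}

\bibitem{AAAS}
P.~K. Agarwal, N.~Alon, B.~Aronov, and S.~Suri.
Can visibility graphs be represented compactly?
\emph{Discrete Comput. Geom.} 12, 1994.

\bibitem{BDFH}
H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and D.~Hermelin.
On problems without polynomial kernels.
\emph{J. Comput. Syst. Sci.} 75, 2009.

\bibitem{CFMY}
S.~Chakraborty, E.~Fischer, A.~Matsliah, and R.~Yuster.
Hardness and algorithms for rainbow connection.
\emph{J. Comb. Optim.} 21, 2011.

\bibitem{CIK}
L.~S. Chandran, D.~Issac, and A.~Karrenbauer.
On the parameterized complexity of biclique cover and partition.
In \emph{Proc. IPEC}, 2016.

\bibitem{CJMZ}
G.~Chartrand, G.~L. Johns, K.~A. McKeon, and P.~Zhang.
Rainbow connection in graphs.
\emph{Math. Bohem.} 133, 2008.

\bibitem{CPP}
M.~Cygan, M.~Pilipczuk, and M.~Pilipczuk.
Known algorithms for edge clique cover are probably optimal.
\emph{SIAM J. Comput.} 45, 2016.

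\bibitem{Drucker}
A.~Drucker.
New limits to classical and quantum instance compression.
\emph{SIAM J. Comput.} 44, 2015.

\bibitem{FMPS}
H.~Fleischner, E.~Mujuni, D.~Paulusma, and S.~Szeider.
Covering graphs with few complete bipartite subgraphs.
\emph{Theor. Comput. Sci.} 410, 2009.

\bibitem{FLSZ}
F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi.
\emph{Kernelization: Theory of Parameterized Preprocessing}.
Cambridge University Press, 2019.

\bibitem{FS}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP.
\emph{J. Comput. Syst. Sci.} 77, 2011.

\bibitem{GRZ}
H.~Gahlawat, A.~Rathod, and M.~Zehavi.
(Almost-)optimal FPT algorithm and kernel for $T$-Cycle on planar graphs.
arXiv:2504.19301, 2025.

\bibitem{HKSWW}
D.~Hermelin, S.~Kratsch, K.~So{\l}tys, M.~Wahlstr\"om, and X.~Wu.
A completeness theory for polynomial (Turing) kernelization.
\emph{Algorithmica} 71, 2015.

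\bibitem{Jansen}
B.~M.~P. Jansen.
Turing kernelization for finding long paths and cycles in restricted graph classes.
\emph{J. Comput. Syst. Sci.} 85, 2017.

\bibitem{JPW}
B.~M.~P. Jansen, M.~Pilipczuk, and M.~Wrochna.
Turing kernelization for finding long paths in graph classes excluding a topological minor.
arXiv:1707.01797, 2017.

\bibitem{LL}
M.~Lafond and W.~Luo.
Preprocessing complexity for some graph problems parameterized by structural parameters.
arXiv:2306.12655, 2023.

\bibitem{Lampis12}
M.~Lampis.
Algorithmic meta-theorems for restrictions of treewidth.
\emph{Algorithmica} 64, 2012.

\bibitem{Lampis14}
M.~Lampis.
Model checking lower bounds for simple graphs.
\emph{Log. Methods Comput. Sci.} 10, 2014.

\bibitem{PY}
C.~H. Papadimitriou and M.~Yannakakis.
A note on succinct representations of graphs.
\emph{Inf. Control} 71, 1986.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
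\emph{J. Comb. Theory, Ser. B} 63, 1995.

\bibitem{Wahlstrom}
M.~Wahlstr\"om.
Abusing the Tutte matrix: an algebraic instance compression for the $K$-set-cycle problem.
In \emph{Proc. STACS}, 2013. arXiv:1301.1517.

\bibitem{WBT}
J.~Witteveen, R.~Bottesch, and L.~Torenvliet.
A hierarchy of polynomial kernels.
In \emph{Proc. SOFSEM}, 2019.

\end{thebibliography}

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:classes}}\label{app:classes}

Put $t=|V(H)|+|E(H)|$. The graph $K_{t,t}$ contains a subdivision of $H$, so an $H$-topological-minor-free graph has no $K_{t,t}$ subgraph.

Choose one representative from each twin class of $G$, and let $G'$ be the subgraph that they induce. Vertices in the same clique of the blow-up are twins. Hence the representatives come from different cliques, and $G'$ is isomorphic to an induced subgraph of the graph that was blown up. In particular, $G'$ has no $K_{t,t}$ subgraph.

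Restrict the given cover to $G'$. Each restricted biclique has a side with fewer than $t$ vertices. The union $W$ of one such side from each biclique is a vertex cover of $G'$, and $|W|\le tk$. It remains to count the classes whose representatives lie outside $W$. There are no edges between any two of these classes.

From each such class that contains an edge, pick one edge. These edges form an induced matching, so no biclique contains two of them. Thus there are at most $k$ classes of this kind.

The other classes are independent sets. Their representatives have pairwise different neighborhoods in $W$, since otherwise two of them would be twins in $G$. At most $(tk+1)^{t-1}$ of these neighborhoods have fewer than $t$ vertices. Every $t$-element subset of $W$ lies in fewer than $t$ of the neighborhoods, so at most $t(tk)^t$ neighborhoods have $t$ or more vertices. Altogether,
\[
\nd(G)\le tk+k+(tk+1)^{t-1}+t(tk)^t=:g_H(k).
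\]

\end{document}
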